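\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=10mm}

\renewcommand\P{\mathcal P}
\newcommand\M{\mathcal M}
\newcommand\NN{\mathbb N}
\newcommand\BB{\mathbb B}
\newcommand\m[1]{\langle #1\rangle}
\newcommand\vs{\mathsf s}
\newcommand\vt{\mathsf t}
\newcommand\rank{\operatorname{rank}}

\begin{document}

\title[Minimum dimensions for partition categories and monoids]{Minimum dimensions of faithful representations of partition categories and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

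\begin{abstract}
East, Johnson and Kambites represented the partition category $\P$ faithfully in dimensions $2^n$ over any idempotent semiring, and showed that this is optimal among involutive tensor representations. We prove that it is optimal among \emph{all} faithful matrix representations over \emph{all} commutative semirings. We also obtain sharp bounds for each partition monoid $\P_n$ with $n\geq2$. The least dimension of a faithful representation of $\P_n$ by binary relations, or by tropical matrices, is exactly $2^n$. The minimum across all commutative semirings is exactly $2^{n-1}$, and is attained over an idempotent semiring with four elements. The minimum across all fields is exactly $2\cdot3^{n-1}$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sect:intro}

The partition algebras of Martin \cite{Martin} and Jones \cite{Jones} came out of the study of the Potts model, and have been accompanied by matrix representations from the start. Underlying these algebras are the partition monoids $\P_n$, which are the endomorphism monoids of the partition category $\P$. Several recent works ask how small a faithful representation of such a structure can be. Cirpons, East and Mitchell \cite{CEM} found the minimum degree of a faithful action of $\P_n$ by transformations. Khovanov, Sitaraman and Tubbenhauer \cite{KST} gave lower bounds for representations of diagram monoids over fields; see also \cite{MS} for the general theory of effective dimension over fields.

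Our starting point is the article of East, Johnson and Kambites \cite{EJK}. Its main theorem provides, over each idempotent semiring, a faithful representation of $\P$ sending the object $n$ to the dimension $2^n$. These dimensions are shown there to be minimal for representations that preserve both the involution and the tensor operation \cite[Theorem 3.14]{EJK}. The tensor hypothesis is essential to that argument, since it forces the dimensions to be the powers of a single integer. The authors ask whether smaller, or even sub-exponential, dimensions are possible without it \cite[Question 8.1]{EJK}. They also ask for the effective dimension $\dim_K(\P_n)$ over a given semiring $K$, and for its minimum across commutative semirings and across fields \cite[Questions 8.4 and 8.5]{EJK}. For the Boolean semiring $\BB$, they obtain $\dim_\BB(\P_2)=4$ by computer and leave all larger $n$ open.

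Here we remove both structural hypotheses from the minimality theorem. Every faithful representation of $\P$, over any commutative semiring, has dimension at least $2^n$ at every object $n$. For a single monoid the answer depends on the semiring. We show, for all $n\geq2$, that
\[
\dim_\BB(\P_n)=2^n,\qquad
\min_{K\text{ commutative}}\dim_K(\P_n)=2^{n-1},\qquad
\min_{F\text{ a field}}\dim_F(\P_n)=2\cdot3^{n-1}.
\]

The paper is arranged as follows. Section \ref{sect:prelim} fixes notation, and Section \ref{sect:tri} constructs the families of partitions on which the counting arguments are based. The main result, on the category $\P$, is Theorem \ref{thm:main} in Section \ref{sect:cat}; Remark \ref{rem:noncomm} shows that commutativity cannot be omitted from it. Section \ref{sect:mon} turns to the monoids. Theorem \ref{thm:bool} covers the Boolean and tropical semirings, and Theorem \ref{thm:comm} covers arbitrary commutative semirings. Fields are treated in Section \ref{sect:field}; see Theorem \ref{thm:field}. Section \ref{sect:conc} records what remains open.

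Several of our tools are borrowed. We test faithfulness on pairs coming from the minimal congruences of $\P_n$ \cite{EMRT}, as is done in \cite{CEM}. Our triangular families are fooling sets in the sense of communication complexity \cite{KN}; related families of matchings occur in \cite{CKN}. The use of critical indices, and of rearranging closed walks, is familiar from max-plus algebra \cite{BCOQ,IM}. The Amitsur--Levitzki identity was applied to matrix semigroups over semirings by Gaubert \cite{Gaubert}.

\section{Preliminaries}\label{sect:prelim}

We write $\NN=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For $X\subseteq[n]$ we put $X^c=[n]\setminus X$.

\subsection{Semirings}

Semirings have an identity $1$ and an absorbing zero $0\neq1$. Except in Remark \ref{rem:noncomm}, \emph{all semirings are commutative}. A natural number $k$ is identified with the sum of $k$ copies of $1$, and a semiring is \emph{idempotent} if $1+1=1$. We write $\M_{k,l}(K)$ for the set of $k\times l$ matrices over $K$, put $\M_k(K)=\M_{k,k}(K)$, and let $\M(K)$ be the category of all matrices over $K$, with object set $\NN$.

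For $\alpha,\beta\in K$ we write $\alpha\leq\beta$ if $\alpha+\gamma=\beta$ for some $\gamma\in K$, and $\alpha\lesssim\beta$ if $\alpha\leq k\beta$ for some $k\in\NN$. Both relations are preorders compatible with addition and multiplication, and we apply them to matrices entrywise.

\begin{defn}
A semiring is \emph{sharp} if $\leq$ is antisymmetric and $\alpha+\beta=1$ implies $\alpha=1$ or $\beta=1$. It is a \emph{selective semifield} if $\alpha+\beta\in\{\alpha,\beta\}$ for all $\alpha,\beta$, and all non-zero elements are invertible.
\end{defn}

In a selective semifield, $\leq$ is a total order and addition is the maximum, so such a semifield is sharp. Examples are $\BB$ and the tropical semiring $(\mathbb R\cup\{-\infty\},\max,+)$. We need two known facts about matrices over an arbitrary commutative semiring $K$.

\begin{lem}[Reutenauer and Straubing \cite{RS}]\label{lem:RS}
If $A\in\M_{k,l}(K)$ and $B\in\M_{l,k}(K)$ satisfy $AB=I_k$, then $k\leq l$. If moreover $k=l$, then $BA=I_k$.
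\end{lem}

The first assertion follows from the second by padding with zero rows and columns.

\begin{lem}[Amitsur and Levitzki \cite{AL}; see {\cite[Lemma 7.1]{Gaubert}}]\label{lem:AL}
Let $d\geq1$ and $A_1,\ldots,A_{2d}\in\M_d(K)$. The sum of $A_{\pi(1)}\cdots A_{\pi(2d)}$ over the even permutations $\pi$ of $[2d]$ equals the corresponding sum over the odd permutations.
\end{lem}

\subsection{The partition category}

The category $\P$ has object set $\NN$, and its hom-set $\P_{k,l}$ consists of the set partitions of $[k]\cup[l]'$, where $[l]'=\{1',\ldots,l'\}$. The points of $[k]$ are \emph{upper} and those of $[l]'$ are \emph{lower}. To compose $a\in\P_{k,n}$ with $b\in\P_{n,l}$, identify the lower points of $a$ with the upper points of $b$, and join any two points that share a block of $a$ or of $b$. The blocks of $ab$ are the non-empty intersections of the components of this \emph{product graph} with $[k]\cup[l]'$.

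We write $\P_n=\P_{n,n}$, and $\iota_n$ for its identity. The partition $a^*$ is obtained from $a$ by exchanging upper and lower points, and $(ab)^*=b^*a^*$. The \emph{rank} of $a$ is the number of blocks containing both upper and lower points.

The following small partitions will be used throughout:
\begin{itemize}
\item $u$ is the unique element of $\P_{0,1}$;
\item $e=\iota_1$ and $z=u^*u$ are the two elements of $\P_1$;
\item $c=\{\{1',2'\}\}$ and $c_0=\{\{1'\},\{2'\}\}$ are the two elements of $\P_{0,2}$;
\item $\lambda=\{\{1,1'\},\{2'\}\}$, $\rho=\{\{1,2'\},\{1'\}\}$ and $\delta=\{\{1,1',2'\}\}$ are the three elements of $\P_{1,2}$ of rank $1$.
\end{itemize}
We have $\lambda\rho^*=\rho\lambda^*=z$, while $ab^*=e$ for all other choices of $a,b\in\{\lambda,\rho,\delta\}$. Also $uu^*=\iota_0$, $u\delta=c$ and $u\lambda=u\rho=c_0$.

\subsection{Representations and weak representations}\label{subsect:weak}

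A \emph{representation} of $\P$ is a functor $\P\to\M(K)$, and it is \emph{faithful} if it is injective. For a monoid $M$, the \emph{effective dimension} $\dim_K(M)$ is the least $d$ for which there is an injective semigroup homomorphism $M\to\M_d(K)$. All embeddings we construct preserve the identity, so our results are unchanged if this is required.

\begin{thm}[{East, Johnson and Kambites \cite[Theorem 3.11]{EJK}}]\label{thm:EJK}
Let $K$ be idempotent. For $a\in\P_{k,l}$, $X\subseteq[k]$ and $Y\subseteq[l]$, put $\overline a_{X,Y}=1$ if $X\cup Y'$ is a union of blocks of $a$, and $\overline a_{X,Y}=0$ otherwise. Then $a\mapsto\overline a$ is a faithful representation of $\P$, sending each object $n$ to $2^n$.
\end{thm}

The next notion allows us to treat the category and the monoids together.

\begin{defn}
Fix $n\geq2$. A \emph{weak representation} over $K$ consists of numbers $d_0,\ldots,d_n$ and matrices $\m a\in\M_{d_k,d_l}(K)$, for $a\in\P_{k,l}$ with $k,l\leq n$, such that $\m{ab}=\m a\m b$ whenever $ab$ is defined. We always write
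\[
E=\m e\qquad\text{and}\qquad Z=\m z.
\]
The $d_k$ indices belonging to the object $k$ are the \emph{states of level $k$}. States of different levels are regarded as distinct.
\end{defn}

A representation of $\P$ restricts to a weak representation. A homomorphism $\P_n\to\M_d(K)$ also gives one, with every $d_k=d$. Indeed, for $a\in\P_{k,l}$ let $a^\sharp\in\P_n$ be obtained by adding the missing points as singleton blocks. Then $(ab)^\sharp=a^\sharp b^\sharp$, and we let $\m a$ be the image of $a^\sharp$. In either situation, faithfulness implies
\begin{equation}\label{eq:sep}
E\neq Z\qquad\text{and}\qquad\m c\neq\m{c_0}.
\end{equation}

The entry $\m{a_1\cdots a_k}_{p,q}$ is the sum, over all \emph{walks} $p=r_0,r_1,\ldots,r_k=q$ through states of the appropriate levels, of the \emph{weights} $\m{a_1}_{r_0,r_1}\cdots\m{a_k}_{r_{k-1},r_k}$. In particular, each such weight is $\leq\m{a_1\cdots a_k}_{p,q}$. We use this constantly.

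\section{Triangular families of partitions}\label{sect:tri}

Fix $n\geq2$. In this section we factorise the small partitions above through the object $n$ in many incompatible ways. When describing a pair $(x,y)\in\P_{k,n}\times\P_{n,l}$, we call the upper points of $x$ $\vs_1,\ldots,\vs_k$, the lower points of $y$ $\vt_1,\ldots,\vt_l$, and the shared points $1,\ldots,n$. Points that are not mentioned are singleton blocks.

\begin{defn}
For $b\in\P_{k,l}$, a \emph{$b$-triangular family} of size $N$ is a sequence of pairs $(x_i,y_i)\in\P_{k,n}\times\P_{n,l}$, for $i\in[N]$, such that $x_iy_i=b$ for all $i$, and $x_iy_j\neq b$ whenever $i>j$.
\end{defn}

For $X=\{i_1<\cdots<i_k\}\subseteq[n]$, put $i_0=0$ and $i_{k+1}=n+1$. Let $\Gamma^1_X$ and $\Gamma^0_X$ be the matchings formed by the edges $\{i_{h-1},i_h\}$ with $h$ odd and with $h$ even, respectively. We totally order the subsets of $[n]$ by comparing the sequences $((-1)^hi_h)_{1\leq h\leq k+1}$ lexicographically, and denote this order by $\preceq$.

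\begin{lem}\label{lem:path}
If $0$ and $n+1$ are connected in $\Gamma^1_X\cup\Gamma^0_Y$, then $X\preceq Y$.
\end{lem}

\begin{proof}
Suppose $X\neq Y$, let $(i_h)$ and $(j_h)$ be the associated increasing sequences, and let $h$ be least with $i_h\neq j_h$. A simple path from $0$ to $n+1$ alternates between the two matchings, starting with $\Gamma^1_X$, so it begins $i_0,\ldots,i_{h-1}$. If $h$ is odd, its next vertex is $i_h$. This either equals $n+1$ or is covered by $\Gamma^0_Y$. So $i_h\in Y\cup\{n+1\}$, and $i_h>j_{h-1}$ gives $i_h>j_h$. If $h$ is even, the same argument gives $j_h>i_h$. In both cases $(-1)^hi_h<(-1)^hj_h$.
\end{proof}

\begin{lem}\label{lem:tri}
There is a $b$-triangular family of size
\begin{enumerate}
\item $2^n$ for $b=z$,
\item $2^{n-1}$ for $b=e$,
\item $2^n-1$ for each $b\in\{\lambda,\rho,\delta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $X\subseteq[n]$, let $x_X$ have the block $\{\vs_1\}\cup X$, and $y_X$ the block $X^c\cup\{\vt_1\}$. Then $x_Xy_Y=z$ if and only if $X\subseteq Y$. Order the subsets by any linear extension of inclusion.

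(ii) For $|X|$ odd, let $x_X$ be $\Gamma^1_X$ with $0$ renamed $\vs_1$, and let $y_X$ be $\Gamma^0_X$ with $n+1$ renamed $\vt_1$. Then $x_Xy_X=e$, and $x_Xy_Y=e$ implies $X\preceq Y$ by Lemma \ref{lem:path}.

(iii) For $b=\lambda$ and $X\neq\emptyset$, let $x_X$ have the block $\{\vs_1\}\cup X$, and $y_X$ the blocks $X\cup\{\vt_1\}$ and $X^c\cup\{\vt_2\}$. Then $x_Xy_Y=\lambda$ if and only if $X\subseteq Y$. For $b=\rho$, exchange $\vt_1$ and $\vt_2$.

Now let $b=\delta$. For $|X|$ odd, take the pair from (ii), and multiply its second entry on the right by $\delta$. For $|X|$ even and positive, let $x_X$ be $\Gamma^0_X$ with $\vs_1$ added to the block $\{i_1,i_2\}$, and let $y_X$ be $\Gamma^1_X$ with $0$ and $n+1$ renamed $\vt_1$ and $\vt_2$. In both cases $x_Xy_X=\delta$.

Suppose $x_Xy_Y=\delta$. Lemma \ref{lem:path} gives $X\preceq Y$ if both sets have odd size, and $Y\preceq X$ if both have even size. It is impossible for $|X|$ to be odd and $|Y|$ even. For then all blocks of $x_X$ and $y_Y$ have size at most $2$, so the product graph has maximum degree at most $2$, and no component contains three vertices of degree $1$. We may therefore list the even sets in decreasing order, followed by the odd sets in increasing order.
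\end{proof}

We also need two families of factorisations of $\iota_2$.

\begin{lem}\label{lem:two}
Let $h\in\{c,c_0\}$ and $N=2^{n-1}-1$. There exist $w\in\P_{0,n}$ and pairs $(x_i,y_i)\in\P_{2,n}\times\P_{n,2}$, for $i\in[N]$, such that
\[
x_iy_i=\iota_2\ \text{ and }\ wy_i=h\quad\text{for all $i$},\qquad\qquad cx_iy_j=c_0x_iy_j=h\quad\text{for all $i<j$}.
\]
When $h=c$, we may also arrange that $x_iy_j=x_ify_i=\delta^*\delta$ for all $i$ and all $j\neq i$, where $f$ is the element of $\P_n$ with a single block.
\end{lem}

\begin{proof}
For $h=c$, use the sets $X$ with $1\in X\subsetneq[n]$. Let $x_X$ have blocks $\{\vs_1\}\cup X$ and $\{\vs_2\}\cup X^c$, let $y_X=x_X^*$, and let $w$ have a single block. Clearly $x_Xy_X=\iota_2$, $wy_X=c$ and $x_Xfy_X=\delta^*\delta$. If $X\neq Y$, then at least three of the four intersections of $X$ or $X^c$ with $Y$ or $Y^c$ are non-empty. Hence $x_Xy_Y$ is the one-block partition $\delta^*\delta$, and we have $c\delta^*\delta=c_0\delta^*\delta=c$.

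For $h=c_0$, use the sets $X$ of positive even size, listed in increasing order. Let $y_X$ be $\Gamma^1_X$ with $0$ and $n+1$ renamed $\vt_1$ and $\vt_2$. Let $x_X$ be $\Gamma^0_X$ with $\{i_1,i_2\}$ replaced by $\{\vs_1,i_1\}$ and $\{\vs_2,i_2\}$, and let $w$ consist of singletons. Then $x_Xy_X=\iota_2$ and $wy_X=c_0$. Moreover, $cx_X$ is $\Gamma^0_X$, and $c_0x_X$ refines it. So by Lemma \ref{lem:path}, if either $cx_Xy_Y$ or $c_0x_Xy_Y$ equals $c$, then $Y\preceq X$.
\end{proof}

As a first application we have the following, which is the usual fooling set argument for set disjointness.

\begin{lem}\label{lem:ZleE}
If a weak representation over a selective semifield has $d_n<2^n$, then $Z\leq E$.
\end{lem}

\begin{proof}
Suppose $Z_{p,q}>E_{p,q}$, and take a $z$-triangular family of size $2^n$. For each $i$ there is a state $r_i$ of level $n$ with $\m{x_i}_{p,r_i}\m{y_i}_{r_i,q}=Z_{p,q}$. We have $r_i=r_j$ for some $i>j$, and then
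\[
Z_{p,q}^2\leq\m{x_iy_j}_{p,q}\m{x_jy_i}_{p,q}\leq E_{p,q}Z_{p,q}.
\]
Cancelling $Z_{p,q}\neq0$ gives a contradiction.
\end{proof}

\section{The partition category}\label{sect:cat}

This section contains the main result, Theorem \ref{thm:main}. In Section \ref{subsect:links} we count states over a sharp semiring. Section \ref{subsect:red} provides the reduction to that case, and Section \ref{subsect:main} completes the proof.

\subsection{Linked states}\label{subsect:links}

Throughout this subsection we fix a weak representation over a sharp semiring, a state $o$ of level $0$, and a state $p$ of level $1$, such that
\begin{equation}\label{eq:op}
\m{\iota_0}_{o,o}=1,\qquad E_{p,p}=1\qquad\text{and}\qquad1\not\leq Z_{p,p}.
\end{equation}

\begin{defn}
A \emph{link} to a state $q$ of level $k$ is a pair $(b,b')\in\P_{1,k}\times\P_{k,1}$ with $\m b_{p,q}\m{b'}_{q,p}\geq1$. We call $q$ \emph{linked} if such a pair exists. We write $W_q$ and $W'_q$ for the sets of first and second entries of links to $q$.
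\end{defn}

\begin{lem}\label{lem:link}
Let $q$ be a linked state.
\begin{enumerate}
\item For all $a\in W_q$ and $b'\in W'_q$, we have $ab'=e$ and $\m a_{p,q}\m{b'}_{q,p}=1$.
\item If $W_q=\{b\}$ or $W'_q=\{b^*\}$, and there is a $b$-triangular family of size $N$, then at least $N$ states of level $n$ are linked.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take links $(a,a')$ and $(b,b')$, and put $\alpha=\m a_{p,q}\m{b'}_{q,p}$ and $\beta=\m b_{p,q}\m{a'}_{q,p}$. Then $1\leq\alpha\beta\leq\m{ab'ba'}_{p,p}$, so \eqref{eq:op} forces $ab'=ba'=e$. Thus $\alpha,\beta\leq E_{p,p}=1$, and $1\leq\alpha\beta\leq\alpha\leq1$.

(ii) Passing to the weak representation $a\mapsto\m{a^*}^T$ preserves \eqref{eq:op} and the set of linked states, and exchanges the two hypotheses. So assume $W_q=\{b\}$, and fix $b'\in W'_q$. Since $\m{x_iy_i}_{p,q}\m{b'}_{q,p}=1$, sharpness gives a state $r_i$ of level $n$ with
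\[
\m{x_i}_{p,r_i}\m{y_i}_{r_i,q}\m{b'}_{q,p}=1.
\]
Then $(x_i,y_ib')$ is a link to $r_i$. Suppose $r_i=r_j=r$ with $i>j$. By (i), both $\m{x_i}_{p,r}$ and $\m{x_j}_{p,r}$ are inverse to $\m{y_jb'}_{r,p}$, so they are equal. Hence $\m{x_iy_j}_{p,q}\m{b'}_{q,p}\geq1$. This gives $x_iy_j\in W_q=\{b\}$, contrary to triangularity.
\end{proof}

\begin{lem}\label{lem:unlinked}
For each $w\in\P_{0,n}$ there is an unlinked state $r$ of level $n$ with $\m{w^*w}_{r,r}\geq1$.
\end{lem}

\begin{proof}
Since $ww^*=\iota_0$, sharpness gives $r$ with $\m w_{o,r}\m{w^*}_{r,o}=1$, so that $\m{w^*w}_{r,r}\geq1$. A link $(b,b')$ to $r$ would give $1\leq\m{bw^*wb'}_{p,p}=Z_{p,p}$.
\end{proof}

\begin{lem}\label{lem:level2}
Suppose $d_n<2^n$, and let $q$ be a linked state of level $2$. Then for some $b\in\{\lambda,\rho\}$ we have $W_q=\{\delta,b\}$ and $W'_q=\{\delta^*,b^*\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:link}(i), $W_q\subseteq\{\lambda,\rho,\delta\}$ and $W'_q\subseteq\{\lambda^*,\rho^*,\delta^*\}$. By Lemma \ref{lem:unlinked}, at most $2^n-2$ states of level $n$ are linked. So Lemmas \ref{lem:tri}(iii) and \ref{lem:link}(ii) show that $W_q$ and $W'_q$ each have at least two elements. The claim now follows from $W_qW'_q=\{e\}$ and $\lambda\rho^*=\rho\lambda^*=z$.
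\end{proof}

\begin{prop}\label{prop:count}
Under the assumptions of this subsection, $d_n\geq2^n$ in each of the following cases:
\begin{enumerate}
\item $1+1\neq1$;
\item there is a state $q$ of level $2$ such that $\m{\iota_2}_{q,q}=1$, and $\m c$ and $\m{c_0}$ differ in column $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose for a contradiction that $d_n<2^n$.

(i) Since $\lambda\lambda^*=\rho\rho^*=e$, sharpness shows that $(\lambda,\lambda^*)$ and $(\rho,\rho^*)$ are links to some states $q_1$ and $q_2$. By Lemma \ref{lem:level2}, these states are distinct and $(\delta,\delta^*)$ is a link to both. Hence $1=\m{\delta\delta^*}_{p,p}\geq1+1\geq1$, so that $1+1=1$.

(ii) Write $\{c,c_0\}=\{g,h\}$, where $\m g_{s,q}\not\leq\m h_{s,q}$ for some $s$. Since $\m{gb}_{s,q}\geq\m g_{s,q}\m b_{q,q}$, we have
\begin{equation}\label{eq:stab}
gb=g\qquad\text{for every $b\in\P_2$ with $\m b_{q,q}\geq1$.}
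\end{equation}
If $q$ were linked, then by Lemma \ref{lem:level2} we could apply \eqref{eq:stab} to both $\delta^*\delta$ and $\delta^*b$, for some $b\in\{\lambda,\rho\}$. This is impossible, as $g\delta^*\delta=c$ and $g\delta^*b=c_0$. So $q$ is unlinked.

Take $w$ and $(x_i,y_i)$, for $1\leq i\leq 2^{n-1}-1$, as in Lemma \ref{lem:two}. Let $r_0$ be the unlinked state given by Lemma \ref{lem:unlinked} for this $w$. For $i\geq1$, sharpness gives a state $r_i$ of level $n$ with $\m{x_i}_{q,r_i}\m{y_i}_{r_i,q}=1$. It is unlinked, because a link $(a,a')$ to $r_i$ would give a link $(ay_i,x_ia')$ to $q$.

These states are distinct. If $r_i=r_j$ with $1\leq i<j$, then \eqref{eq:stab} applies to $b=x_jy_ix_iy_j$. If $r_0=r_j$ with $j\geq1$, then it applies to $b=x_jw^*wy_j$. In both cases Lemma \ref{lem:two} gives $gb=h$, which is a contradiction.

So at least $2^{n-1}$ states of level $n$ are unlinked. On the other hand, $p$ is linked with $W_p=\{e\}$, so at least $2^{n-1}$ states of level $n$ are linked, by Lemmas \ref{lem:tri}(ii) and \ref{lem:link}(ii). Thus $d_n\geq2^n$.
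\end{proof}

\subsection{Changing the semiring}\label{subsect:red}

We first show that a small representation forces the additive monoid generated by $1$ to stabilise.

\begin{lem}\label{lem:aper}
Suppose a representation $\P\to\M(K)$ has $0<d_0<d_1$, and $d_n<2^n$ for some $n\geq2$. Then $k=k+1$ in $K$ for some $k\in\NN$.
\end{lem}

\begin{proof}
Take an indeterminate $T_v$ for each state $v$. In the semiring of Laurent polynomials over $K$, let $L$ be the subsemiring generated by the elements
\begin{equation}\label{eq:gens}
T_v^{-1}\m a_{v,w}T_w\qquad\text{for partitions $a$ of rank at most $1$.}
\end{equation}
We claim that the constant term of any element of $L$ is $\leq k$ for some $k\in\NN$. A product of generators contributes to the constant term only if the corresponding edges $v\to w$ enter and leave each state equally often. The edges then split into closed walks. The weight of each closed walk is at most the trace of $\m a$, for some endomorphism $a$ of rank at most $1$. Such an $a$ factorises as $yx$ with $xy\in\P_1$. So its trace is that of $E$ or of $Z=\m{u^*}\m u$, namely $d_1$ or $d_0$. This proves the claim.

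Suppose $k\neq k+1$ for all $k$. By the claim, no $\alpha\in L$ satisfies $1+\alpha=\alpha$. So the ring of differences of $L$ is non-zero, and there is a homomorphism from $L$ to a field $F$. Applying it to \eqref{eq:gens} gives matrices $\widetilde a$ over $F$, for $a$ of rank at most $1$. These satisfy $\widetilde{ab}=\widetilde a\,\widetilde b$, and $\iota_0$ and $e$ give identity matrices.

Now $\widetilde z$ has rank $d_0$ and size $d_1$, so it is not scalar. Hence there are a row $\xi$ and a column $\eta$ with $\xi\eta=0$ and $\xi\widetilde z\eta=1$. For a $z$-triangular family of size $2^n$, the matrix with entries $(\xi\widetilde{x_i})(\widetilde{y_j}\eta)$ is then unitriangular. Its rank is at most $d_n$, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:sharp}
Suppose $k=k+1$ in $K$, and let $\alpha,\beta\in K$ be distinct. Assume that either $K$ is idempotent or $(\alpha,\beta)=(2,1)$. Then $K$ has a sharp quotient in which $\alpha$ and $\beta$ remain distinct.
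\end{lem}

\begin{proof}
By Zorn's lemma we may pass to a quotient in which $\alpha\neq\beta$, but every non-trivial congruence identifies $\alpha$ and $\beta$. We show that $K$ is then sharp. If $\mu=\mu+\gamma+\gamma'$, then $\mu=\mu+k\gamma+k\gamma'$, and so $\mu+\gamma=\mu$. Thus $\leq$ is antisymmetric.

Suppose $\gamma_1+\gamma_2=1$ with $\gamma_1,\gamma_2\neq1$. For $i=1,2$, relate $\mu$ to $\nu$ if $\gamma_i^N\mu\leq\nu$ and $\gamma_i^N\nu\leq\mu$ for some $N$. Since $\gamma_i\leq1$, this is a congruence, and it identifies $\gamma_i$ with $1$. So there is an $N\geq1$ with
\[
\gamma_i^N\alpha\leq\beta\qquad\text{and}\qquad\gamma_i^N\beta\leq\alpha\qquad\text{for $i=1,2$.}
\]

Case 1: $K$ is idempotent. Each monomial $\mu$ in the expansion of $1=(\gamma_1+\gamma_2)^{2N}$ is $\leq\gamma_i^N$ for some $i$, so $\mu\alpha\leq\beta$. Summing gives $\alpha\leq\beta$. Symmetrically $\beta\leq\alpha$, a contradiction.

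Case 2: $(\alpha,\beta)=(2,1)$. Here $k\gamma_i^{Nk}\leq(2\gamma_i^N)^k\leq1$. So each monomial $\mu$ in the expansion of $1=(\gamma_1+\gamma_2)^{2Nk}$ satisfies $k\mu\leq1$, and hence $1+\mu=1$. Adding the monomials to $1$ one at a time gives $1+1=1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:chi}
Every sharp semiring $K$ admits a homomorphism to $\BB$.
\end{lem}

\begin{proof}
The ideal $\{0\}$ is downward closed, so there is an ideal $J$ that is maximal among downward closed ideals omitting $1$. If $\alpha,\beta\notin J$, then maximality gives $1\leq\mu+\gamma\alpha$ and $1\leq\mu'+\gamma'\beta$ for some $\mu,\mu'\in J$ and $\gamma,\gamma'\in K$. Multiplying shows that $\alpha\beta\notin J$. Also, a sum lies in $J$ precisely when both summands do. So the indicator function of $K\setminus J$ is a homomorphism.
\end{proof}

\subsection{The main result}\label{subsect:main}

\begin{thm}\label{thm:main}
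Let $K$ be any commutative semiring, and let $\P\to\M(K)$ be any faithful representation, sending each object $n$ to $d_n$. Then $d_n\geq2^n$ for all $n\in\NN$. In particular, the representation in Theorem \ref{thm:EJK} has the least possible dimension at every object.
\end{thm}

\begin{proof}
We use faithfulness only through \eqref{eq:sep}. Since $\m c\neq\m{c_0}$, we have $d_0\geq1$. Since $\m u\m{u^*}=I_{d_0}$ and $\m{u^*}\m u=Z\neq E=I_{d_1}$, Lemma \ref{lem:RS} gives $d_1>d_0$. This deals with $n\leq1$.

Suppose $d_n<2^n$ for some $n\geq2$. By Lemma \ref{lem:aper}, $k=k+1$ in $K$ for some $k$. If $K$ is not idempotent, let $(\alpha,\beta)=(2,1)$. Otherwise, let $\alpha\neq\beta$ be corresponding entries of $\m c$ and $\m{c_0}$. Replace $K$ by the quotient from Lemma \ref{lem:sharp}. We obtain a representation over a sharp semiring, with the same dimensions, satisfying (i) or (ii) of Proposition \ref{prop:count}.

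It remains to find states satisfying \eqref{eq:op}. Apply the homomorphism from Lemma \ref{lem:chi} entrywise, and let $Z'$ be the Boolean image of $Z$. Lemma \ref{lem:ZleE} gives $Z'\leq I_{d_1}$. Since $d_0<d_1$, Lemma \ref{lem:RS} gives $Z'\neq I_{d_1}$. Thus $Z'_{p,p}=0$ for some $p$, and then $1\not\leq Z_{p,p}$. As $\m{\iota_0}$ and $E$ are identity matrices, \eqref{eq:op} holds for this $p$ and any $o$. Proposition \ref{prop:count} now gives $d_n\geq2^n$, a contradiction.
\end{proof}

\begin{rem}\label{rem:noncomm}
Commutativity is needed. Let $K$ be the endomorphism ring of an infinite-dimensional vector space over $\mathbb F_2$. Then there are invertible $k\times l$ matrices over $K$ for all $k,l\geq1$. The colouring representation recalled in Section \ref{sect:field} is faithful over $\mathbb F_2\subseteq K$. Conjugating it by such matrices gives a faithful representation with $d_n=n+1$.
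\end{rem}

\section{Partition monoids over semirings}\label{sect:mon}

A representation of $\P_n$ need not extend to the category, so Theorem \ref{thm:main} does not bound effective dimensions directly. We consider selective semifields in Section \ref{subsect:bool}, and arbitrary commutative semirings in Section \ref{subsect:comm}.

\subsection{Boolean and tropical matrices}\label{subsect:bool}

Call an index $r$ \emph{critical} for a square matrix $A$ if $A_{r,r}=1$. The next lemma is standard in max-plus algebra.

\begin{lem}\label{lem:crit}
If $A\in\M_d(K)$ is idempotent and $K$ is a selective semifield, then $A_{i,j}=\sum_rA_{i,r}A_{r,j}$ for all $i,j$, where the sum is over the critical indices.
\end{lem}

\begin{proof}
The sum is at most $A_{i,j}$, so we may assume $A_{i,j}\neq0$. As $A=A^{d+2}$, some walk of length $d+2$ from $i$ to $j$ has weight $A_{i,j}$. It repeats an interior index $r$, so $A_{i,j}\leq A_{i,r}A_{r,r}A_{r,j}$. From $0\neq A_{r,r}^2\leq A_{r,r}$ we get $A_{r,r}\leq1$. Thus
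\[
A_{i,j}\leq A_{i,r}A_{r,r}A_{r,j}\leq A_{i,r}A_{r,j}\leq A_{i,j}.
\]
Equality holds throughout, and cancelling shows that $r$ is critical.
\end{proof}

\begin{thm}\label{thm:bool}
If $K$ is a selective semifield, such as the Boolean or tropical semiring, then $\dim_K(\P_n)=2^n$ for all $n\geq2$. In particular, $\P_n$ embeds in the monoid of binary relations on $d$ points if and only if $d\geq2^n$.
\end{thm}

\begin{proof}
Theorem \ref{thm:EJK} gives the upper bound. Suppose $\P_n$ embeds in $\M_d(K)$ with $d<2^n$, and consider the associated weak representation, which satisfies \eqref{eq:sep}. We apply Lemma \ref{lem:crit} to each of $\m{\iota_0}$, $E$ and $\m{\iota_2}$.

First, $\m{\iota_0}\neq0$, since otherwise $\m c=\m{c_0}=0$. So $\m{\iota_0}$ has a critical state $o$.

Next, $Z\leq E$ by Lemma \ref{lem:ZleE}. If $Z_{p,p}\geq1$ for every state $p$ critical for $E$, then $Z=EZE\geq E$, and so $Z=E$. Hence \eqref{eq:op} holds for some $p$.

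Finally, for $g\in\{c,c_0\}$ the equation $\m g=\m g\m{\iota_2}$ gives $\m g_{s,j}=\sum_q\m g_{s,q}\m{\iota_2}_{q,j}$, summed over the states $q$ critical for $\m{\iota_2}$. So $\m c$ and $\m{c_0}$ differ in some such column $q$. Proposition \ref{prop:count}(ii) now gives $d\geq2^n$, a contradiction.
\end{proof}

\subsection{Arbitrary commutative semirings}\label{subsect:comm}

Theorem \ref{thm:bool} does not extend to all idempotent semirings, because the complementation symmetry of the matrices $\overline a$ can be absorbed into the scalars.

\begin{prop}\label{prop:fold}
Let $L$ be an idempotent semiring, and let $K=L[C_2]$ be the group semiring of the group $C_2=\{1,\theta\}$ of order $2$. Then $\P_n$ embeds in $\M_{2^{n-1}}(K)$ for all $n\geq1$.
\end{prop}

\begin{proof}
List the subsets of $[n-1]$, followed by their complements in $[n]$ in the same order. Since $\overline a_{X,Y}=\overline a_{X^c,Y^c}$, the matrices of Theorem \ref{thm:EJK} over $L$ have the block form $\left(\begin{smallmatrix}P&Q\\Q&P\end{smallmatrix}\right)$. The map sending such a matrix to $P+Q\theta$ is an injective monoid homomorphism.
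\end{proof}

We will show that no commutative semiring does better, by proving that $E=Z$ in any dimension below $2^{n-1}$. We begin with two approximate forms of this equality.

\begin{lem}\label{lem:approx}
Suppose a weak representation has $1\leq d_n<2^{n-1}$. Then
\begin{enumerate}
\item $E+mZ=(m+1)Z$ for some $m\in\NN$,
\item $Z\lesssim E$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=d_n$.

(i) Take an $e$-triangular family of size $d+1$, and put $a_{2i-1}=y_ix_i$ and $a_{2i}=y_ix_{i+1}$ for $i\in[d]$. For a permutation $\pi$ of $[2d]$, consider
\[
x_1a_{\pi(1)}\cdots a_{\pi(2d)}y_{d+1}\in\{e,z\}.
\]
This equals $e$ if $\pi$ is the identity. Otherwise $\pi(h)>\pi(h+1)$ for some $h$. Then $a_{\pi(h)}a_{\pi(h+1)}$ contains a factor $x_iy_j$ with $i>j$, so the product is $z$. Lemma \ref{lem:AL} gives the claim, with $m+1=(2d)!/2$.

(ii) Take $N=2^{n-1}-1$, and take $f$ and the pairs $(x_i,y_i)$ from the case $h=c$ of Lemma \ref{lem:two}. The elements $f_0=f$ and $f_i=y_ix_i$, for $i\in[N]$, are idempotents of $\P_n$. With $a$ the one-block element of $\P_{1,n}$, we have
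\begin{equation}\label{eq:word}
z=(af_0^{d+2}a^*)\,\lambda\,(x_1f_1^{d+2}y_1)\cdots(x_Nf_N^{d+2}y_N)\,\rho^*.
\end{equation}
Consider any walk from $p$ to $q$ for this word. The stretch labelled $f_i^{d+2}$ repeats an interior state $r_i$. It therefore contains a non-empty closed walk at $r_i$, with at least one step of the stretch on either side. Since $N+1>d$, we have $r_i=r_j$ for some $0\leq i<j\leq N$.

Cut the closed walk out of stretch $i$, and insert it at $r_j$ inside stretch $j$. By commutativity the weight is unchanged. In the new word, bracket $i$ of \eqref{eq:word} keeps its value, while bracket $j$ has the value
\[
x_jf_jf_if_jy_j=x_jf_iy_j=\delta^*\delta.
\]
So the new word has the value $\lambda\delta^*\delta\rho^*=e$, and the weight is $\leq E_{p,q}$. Summing over all walks gives $Z_{p,q}\lesssim E_{p,q}$.
\end{proof}

Over a ring, (i) already gives $E=Z$; over an idempotent semiring, (i) and (ii) together do. For a general semiring we need the following cancellation result.

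\begin{lem}\label{lem:cancel}
Let $E,Z,G,G'\in\M_d(K)$ and $m\in\NN$ satisfy
\begin{gather*}
E^2=EGG'=E,\qquad EZ=ZE=Z^2=GEG'=Z,\\
Z,G,G'\lesssim E,\qquad E+mZ=(m+1)Z.
\end{gather*}
Then $E=Z$.
\end{lem}

\begin{proof}
Write $E=D+O$, where $D$ is diagonal and $O$ has zero diagonal. By the \emph{$E$-weight} of a walk we mean the product of the corresponding entries of $E$. As $E$ is idempotent, a walk of positive length from $r$ to $s$ has $E$-weight $\leq E_{r,s}$.

\medskip
Step 1: We show that
\begin{equation}\label{eq:step1}
E+kOE=Z+kOE\qquad\text{for some $k\geq1$.}
\end{equation}
Fix $r$ and $q$, and put $\nu=(OE)_{r,q}$. Write $\alpha\approx\beta$ if $\alpha+k\nu=\beta+k\nu$ for some $k$. This is a congruence on $(K,+)$, modulo which any summand $\lesssim\nu$ can be cancelled. If $\gamma E_{s,q}\lesssim\nu$, then also $m\gamma Z_{s,q}\lesssim\nu$. So the last hypothesis gives
\begin{equation}\label{eq:swap}
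\gamma E_{s,q}\approx\gamma Z_{s,q}\qquad\text{whenever $\gamma E_{s,q}\lesssim\nu$.}
\end{equation}

Expand row $r$ of $E=EGG'$ and of $Z=GEG'$ over walks of length $3$. The constant walk at $r$ has the same weight $\pi$ in both. Let $\mu_s$ and $\mu'_s$ be the total weights of the non-constant walks from $r$ to $s$ in the two respective expansions. Such a walk visits some $t\neq r$, so its weight times $E_{s,q}$ is $\lesssim E_{r,t}E_{t,q}\leq\nu$. Thus \eqref{eq:swap} applies to $\gamma=\mu_s$ and to $\gamma=\mu'_s$. The equation $ZE=ZZ$ gives
\[
\pi E_{r,q}+\sum_s\mu'_sE_{s,q}=\pi Z_{r,q}+\sum_s\mu'_sZ_{s,q}.
\]
By \eqref{eq:swap} and cancellation, $\pi E_{r,q}\approx\pi Z_{r,q}$. Using $E=EE$ and $Z=EZ$, we deduce
\[
E_{r,q}=\pi E_{r,q}+\sum_s\mu_sE_{s,q}\approx\pi Z_{r,q}+\sum_s\mu_sZ_{s,q}=Z_{r,q}.
\]
Choosing $k$ large enough for all $r$ and $q$ proves \eqref{eq:step1}.

\medskip
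Step 2: We expand $E$ and $Z$ with a common part. Put $H=(I+D+\cdots+D^k)O$ and $B=D^{k+1}Z$. For $X\in\{E,Z\}$, iterating $X=DX+OX$ gives $X=D^{k+1}X+HX$. Since $D^2\leq D$, we have $HE\geq kD^{k+1}OE$. So \eqref{eq:step1} gives $D^{k+1}E+HE=B+HE$. Therefore $X=B+HX$ for both choices of $X$. Iterating, and multiplying on the left by $E$, we obtain
\begin{equation}\label{eq:step2}
X=EB+EHB+\cdots+EH^{j-1}B+EH^jX\qquad\text{for $X\in\{E,Z\}$ and $j\geq1$.}
\end{equation}

\medskip
Step 3: We compare the final terms of \eqref{eq:step2}. Put $l=k+m+1$ and fix $j>d^2l$. Each entry $(EH^j)_{p,r}$ is a sum of $E$-weights of walks from $p$ to $r$ that change index at least $j$ times after their first step. Let $\omega$ be one of these weights. Some step $s\to t$ with $s\neq t$ occurs at least $l+1$ times after the first step. Cutting the walk at $l+1$ such occurrences gives
\[
\omega\leq E_{p,s}\,\gamma^l\,E_{s,r},\qquad\text{where }\gamma=E_{s,t}E_{t,s}.
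\]
Now $\gamma\leq E_{s,s}$ and $\gamma\leq E_{t,t}$. Hence $E_{s,t}\geq E_{s,s}E_{s,t}+E_{s,t}E_{t,t}\geq2\gamma E_{s,t}$, which gives $2\gamma^2\leq\gamma$. By induction $2^m\gamma^{m+1}\leq\gamma$, and so $m\gamma^l\leq\gamma^{k+1}\leq E_{s,s}^{k+1}$. For any $q$, it follows that
\[
m\omega Z_{r,q}\leq E_{p,s}E_{s,s}^{k+1}Z_{s,q}\leq(EB)_{p,q}.
\]
The hypothesis $E+mZ=(m+1)Z$ therefore gives $(EB)_{p,q}+\omega E_{r,q}=(EB)_{p,q}+\omega Z_{r,q}$. Applying this to one weight $\omega$ at a time, we obtain $EB+EH^jE=EB+EH^jZ$. By \eqref{eq:step2}, $E=Z$.
\end{proof}

\begin{thm}\label{thm:comm}
Let $n\geq2$. Then $\dim_K(\P_n)\geq2^{n-1}$ for every commutative semiring $K$. Equality holds for the four-element idempotent semiring $\BB[C_2]$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:fold}, only the inequality needs proof. Consider a homomorphism $\P_n\to\M_d(K)$ with $1\leq d<2^{n-1}$, and its weak representation. Put $G=\m\rho$ and $G'=\m{\rho^*}$. In $\P_n$, the only non-singleton blocks of $e^\sharp$, $\rho^\sharp$ and $(\rho^*)^\sharp$ are $\{1,1'\}$, $\{1,2'\}$ and $\{2,1'\}$, respectively, and $z^\sharp$ has none. The multiplicative hypotheses of Lemma \ref{lem:cancel} follow at once.

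Lemma \ref{lem:approx} gives $E+mZ=(m+1)Z$ and $Z\lesssim E$. The first of these implies $E\lesssim Z$, so
\[
G=EG\lesssim ZG=Z\lesssim E\qquad\text{and}\qquad G'=G'E\lesssim G'Z=Z\lesssim E.
\]
Lemma \ref{lem:cancel} now gives $E=Z$, so the homomorphism is not injective.
\end{proof}

\section{Partition monoids over fields}\label{sect:field}

Over a field the minimum dimension is exponentially larger. Fix a field $F$ and $n\geq2$, and define two zero-one matrices over $F$.
\begin{itemize}
\item $M_0$ has rows $x\in\P_{0,n}$ and columns $y\in\P_{n,2}$, with entry $1$ when $xy=c$.
\item $M_1$ has rows $x\in\P_{1,n}$ of rank $1$ and columns $y\in\P_{n,1}$, with entry $1$ when $xy=e$.
\end{itemize}

\begin{lem}\label{lem:rank}
We have $\rank(M_0)\geq\frac12(3^{n-1}+1)$ and $\rank(M_1)\geq3^{n-1}$.
\end{lem}

\begin{proof}
Let $S$ be the number of partitions of $[n]$ into two or three blocks. Counting maps $[n]\to[3]$ gives $3^n=3+6S$. So we must show that the ranks are at least $1+S$ and $1+2S$.

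For a row index $\sigma$ of either matrix, let $v_\sigma$ be the indicator vector of the rows that refine $\sigma$. These vectors are linearly independent, by unitriangularity. The all-ones vector $\mathbf1$ is the vector $v_\sigma$ for the one-block $\sigma$, and is also the column of the one-block $y$. Below, $A|B$ and $A|B|C$ denote partitions of $[n]$, and juxtaposition denotes union.

For $M_0$, take $y=A\vt_1|B\vt_2$ and $y=A\vt_1|B\vt_2|C$. Subtracting these columns from $\mathbf1$ gives, respectively,
\[
v_{A|B}\qquad\text{and}\qquad v_{A|BC}+v_{AC|B}-v_{A|B|C}.
\]
So the column space contains all $1+S$ vectors $v_\sigma$ for which $\sigma$ has at most three blocks.

For $M_1$, take $y=A\vt_1|B$ and $y=A\vt_1|B|C$. Since $\vs=\vs_1$ is not a singleton in any row index, inclusion--exclusion shows that subtracting these columns from $\mathbf1$ gives
\[
v_{A|B\vs}\qquad\text{and}\qquad v_{A|BC\vs}+v_{AB|C\vs}+v_{AC|B\vs}-v_{A|B|C\vs}-v_{A|B\vs|C}.
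\]
Thus the column space contains $\mathbf1$, the vectors $v_{A|B\vs}$ and $v_{A\vs|B}$ for each two-block partition, and the vectors $v_{A|B|C\vs}+v_{A|B\vs|C}$ and $v_{A|B|C\vs}+v_{A\vs|B|C}$ for each three-block partition. These $1+2S$ vectors are independent.
\end{proof}

For the upper bound we use the colouring representation of \cite{Martin,Jones}, with three colours. For $a\in\P_{k,l}$, let $\widehat a$ have rows indexed by the maps $[k]\to[3]$ and columns by the maps $[l]'\to[3]$. Its entry is $1$ if the combined colouring is constant on each block of $a$, and $0$ otherwise. Clearly $\widehat a$ determines $a$. We have $\widehat a\,\widehat b=3^j\,\widehat{ab}$, where $j$ counts the components of the product graph lying wholly in the middle row, since each of these may be coloured freely. So in characteristic $2$, the map $a\mapsto\widehat a$ is a faithful representation of $\P$.

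\begin{thm}\label{thm:field}
Let $n\geq2$. Then $\dim_F(\P_n)\geq2\cdot3^{n-1}$ for every field $F$. Equality holds if $F$ has characteristic $2$.
\end{thm}

\begin{proof}
Consider an embedding $\P_n\to\M_d(F)$, and its weak representation. The matrix $E-Z$ is a non-zero idempotent, annihilated on both sides by $Z$. So there are a row $\xi_1$ and a column $\eta_1$ with $\xi_1Z=0$, $Z\eta_1=0$ and $\xi_1E\eta_1=1$. By faithfulness we may also choose rows and columns with
\[
\xi_0\m c\eta_0\neq\xi_0\m{c_0}\eta_0\qquad\text{and}\qquad\xi_2\m{c^*}\eta_2\neq\xi_2\m{c_0^*}\eta_2.
\]
Form the matrix of all products of a row and a column from the following three groups:
\[
\begin{array}{c|ll}
&\text{rows}&\text{columns}\\\hline
0&\xi_0(\m x-\m{x'}),\quad x,x'\in\P_{0,n}\qquad&\m y\eta_0,\quad y\in\P_{n,2}\\
1&\xi_1\m x,\quad x\in\P_{1,n}&\m y\eta_1,\quad y\in\P_{n,1}\\
2&\xi_2\m x,\quad x\in\P_{2,n}&\m y\eta_2,\quad y\in\P_{n,0}.
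\end{array}
\]
This matrix has rank at most $d$. Its $(0,1)$ and $(0,2)$ blocks vanish because $|\P_{0,1}|=|\P_{0,0}|=1$. Its $(1,2)$ block vanishes because $xy=u^*=zu^*$ there. So it is block triangular, and its $(1,1)$ block contains $M_1$.

The matrix with entries $\xi_0\m{xy}\eta_0$ is obtained from $M_0$ by replacing $0$ and $1$ with two distinct scalars. Since $M_0$ has both an all-zero and an all-one column, the new column space contains $\mathbf1$, and hence all columns of $M_0$. Taking differences of rows lowers the rank by at most $1$, so the $(0,0)$ block has rank at least $\rank(M_0)-1$. The transposed argument shows that the $(2,2)$ block has rank at least $\rank(M_0)$. By Lemma \ref{lem:rank},
\[
d\geq\rank(M_1)+2\rank(M_0)-1\geq2\cdot3^{n-1}.
\]

Now let $F$ have characteristic $2$, and let $V=F^{3^n}$ be the faithful right $\P_n$-module given by the colouring representation. Permutations of the three colours act on $V$ by module automorphisms. Let $\sigma$ be a $3$-cycle and $\tau$ a transposition. Then $V=V_0\oplus V'$, where $V_0=\ker(\sigma-1)$ and $V'=\ker(1+\sigma+\sigma^2)$. Since $\sigma$ fixes no colouring, these have dimensions $3^{n-1}$ and $2\cdot3^{n-1}$.

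The space $V'$ is invariant under $\tau$, and $(\tau-1)^2=0$. So the submodule $V_1=V'\cap\ker(\tau-1)$ has dimension at least $3^{n-1}$. A vector in $V_1\cap V_1\sigma$ is fixed by two different transpositions, so it lies in $V_0\cap V'=0$. Hence $V=V_0\oplus V_1\oplus V_1\sigma$. As $V_1\sigma\cong V_1$, the module $V_0\oplus V_1$ is faithful, and it has dimension $2\cdot3^{n-1}$.
\end{proof}

\section{Concluding remarks and open questions}\label{sect:conc}

Theorem \ref{thm:main} and Remark \ref{rem:noncomm} answer \cite[Question 8.1]{EJK}. For the partition monoids, Theorems \ref{thm:comm} and \ref{thm:field} answer both parts of \cite[Question 8.5]{EJK}. We have not determined $\dim_K(\P_n)$ for every individual semiring. For commutative idempotent $K$ and $n\geq2$, we have shown that
\[
2^{n-1}\leq\dim_K(\P_n)\leq2^n,
\]
and that both bounds are attained.

\begin{ques}
Which intermediate values occur, and for which commutative idempotent semirings is $\dim_K(\P_n)=2^n$?
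\end{ques}

Our arguments rely on the partitions $u$ and $\delta$, which have blocks of sizes $1$ and $3$. They therefore do not apply to the Brauer or Temperley--Lieb categories, and the following part of the problem posed in \cite{EJK} is left open here.

\begin{ques}
What are the effective dimensions of the Brauer and Temperley--Lieb monoids over $\BB$?
\end{ques}

\end{document}
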